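\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\Qbar}{\bar{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Squares and fifth powers in ranks one and two]%
      {Rational squares at fixed distance \\
       from a fifth power: ranks one and two}
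\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $A$ be a tenth power free integer and let $C_A$ be the curve
  $y^2 = x^5 + A$. We show that $C_A$ has at most five rational points when
  its Jacobian has rank one, with the single exception $A = 18^2$. We thereby
  answer a question of Stoll. In rank two, where Chabauty's method no longer
  applies, we show that $C_A$ has at most nine rational points for all but
  finitely many~$A$.
\end{abstract}

\maketitle

\renewcommand{\arraystretch}{1.3}

%==========================================================================

\section{Introduction}

Fix a tenth power free integer $A \neq 0$. The equation
\[ C_A : y^2 = x^5 + A \]
defines a smooth projective curve of genus~$2$, which we embed in its
Jacobian~$J_A$ by means of the point~$\infty$ at infinity. We follow the
notation of Stoll~\cite{Stoll}. Thus $r_A$ is the rank of~$J_A(\Q)$, a point
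is \emph{nontrivial} if it is affine with $xy \neq 0$, and $n_A$ is the number
of pairs~$\pm P$ of nontrivial rational points. For $A \neq 1$ we have
$\#C_A(\Q) \le 2 n_A + 3$.

The main theorem of~\cite{Stoll} says that $r_A = 1$ implies $n_A \le 2$, and
that the resulting bound $\#C_A(\Q) \le 7$ is reached only for $A = 18^2$.
Stoll asks whether any other~$A$ has $r_A = 1$ and $n_A = 2$. Our first result
shows that none does. It needs no hypothesis on the rank.

\begin{Theorem} \label{Thm1}
  Let $A \neq 18^2$. Then any two nontrivial points of~$C_A(\Q)$ with distinct
  $x$-coordinates are linearly independent in~$J_A(\Q)$. In particular, if
  $r_A = 1$, then $n_A \le 1$ and $\#C_A(\Q) \le 5$.
\end{Theorem}

By the computations in~\cite{Stoll}, both bounds are attained for $A = 24^2$.
Our second result treats the first rank outside the range of Chabauty's method.

\begin{Theorem} \label{Thm2}
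  For all but finitely many~$A$, any four nontrivial points of~$C_A(\Q)$ with
  distinct $x$-coordinates generate a subgroup of rank at least~$3$. In
  particular, $n_A \le 3$ and $\#C_A(\Q) \le 9$ for all but finitely many~$A$
  with $r_A = 2$.
\end{Theorem}

The numbers $3$ and~$9$ are those of the best example of rank two
in~\cite{Stoll}, namely $A = 2^2 3^4 7^4$. The first statement of the theorem
becomes false for three points. To see this, let $t$ be a positive integer and
put
\[ N = t^2 + t + 1\,, \qquad B = \tfrac12\, t^2 (t+1)^2 N^2\,, \qquad A = B^2\,. \]
Then
\[ x^5 + A - (N x^2 - B)^2
     = x^2\, \bigl(x + tN\bigr) \bigl(x - (t+1)N\bigr) \bigl(x - t(t+1)N\bigr)\,. \]
For $t \ge 2$ this gives three nontrivial points with distinct $x$-coordinates
whose sum is torsion. After removing tenth powers we still have infinitely many
curves, since $x^5/A$ takes infinitely many values. For $t = 1$ and $t = 2$ we
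recover Stoll's examples $18^2$ and~$2^2 3^4 7^4$.

The weaker form of Theorem~\ref{Thm1} that allows finitely many exceptions is
contained in~\cite{StollTw}. For $r_A \ge 2$, the earlier bounds known to us are
of a general nature. Silverman~\cite{SilTw} bounds the number of points on the
twists of a fixed curve by a constant times~$7^r$. Dimitrov, Gao and
Habegger~\cite{DGH} and K\"uhne~\cite{Kuhne} prove exponential bounds that are
uniform in the curve. The explicit version by Yu, Yuan and Zhou~\cite{YYZ} gives
\[ \#C_A(\Q) \le 2^8 \cdot 10^{13}\, \bigl(1 + 5/(4\sqrt{2})\bigr)^{r_A} \,. \]

We do not determine the exceptional~$A$ in Theorem~\ref{Thm2}, and we do not know
whether there are any. The two theorems suggest that $n_A \le 2r - 1$ for almost
all~$A$ of given rank $r \ge 1$. We cannot prove this for $r \ge 3$.
Section~\ref{SecHigher} has two weaker results that hold in every rank; one of
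them gives the last line of the following summary.
\[ \begin{array}{|c|c|c|l|} \hline
     r_A & n_A & \#C_A(\Q) & \text{exceptions} \\\hline
     1 & \le 1  & \le 5  & \text{only $A = 18^2$} \\
     2 & \le 3  & \le 9  & \text{at most finitely many} \\
     3 & \le 14 & \le 31 & \text{at most finitely many} \\\hline
   \end{array}
\]

We use the following facts from~\cite[\S\,1]{Stoll}. The torsion points on~$C_A$
are the trivial points and the points with $x^5 = 4A$. A nontrivial rational
torsion point exists only for $A = 2^8 5^5$, and then $n_A = 1$. Finally,
$n_1 = 0$. The calculations below can all be checked by hand.

%==========================================================================

\section{The method in rank one}

Call $(P,Q)$ a \emph{dependent pair} if $P, Q \in C_A(\Q)$ are nontrivial, have
distinct $x$-coordinates and are linearly dependent in $J_A(\Q) \otimes \Q$.
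By the facts just recalled, we then have $A \neq 1$, both points have infinite
order, and $Q = cP$ in $J_A(\Q) \otimes \Q$ for some $c \in \Q^\times$.

Fix a prime~$p$ and write $v = v_p$ and $\nu = v(A)$. For $j = 0, 1$, let
$\lambda_j : J_A(\Q_p) \to \Q_p$ be the logarithm attached to
$\omega_j = x^j\,dx/2y$, and put $\rho = \lambda_1/\lambda_0$. A dependent pair
satisfies $\rho(P) = \rho(Q)$. So we ask when $\rho$ determines~$x$ on the
points of infinite order in~$C_A(\Q_p)$.

For odd~$p$ this is a reformulation of the approach in~\cite{Stoll}. The new step
is a complete analysis at $p = 2$, which shows that one of the two points is
divisible by~$2$ modulo torsion. (The projectivized $2$-adic logarithm was
combined with $2$-descent, for a different purpose, by Poonen and
Stoll~\cite{PS}.) Halving that point leads to one fixed elliptic curve, whose
arithmetic then determines~$A$.

Let $\mu \in \Z$. We call a series $f = 1 + \sum_{k \ge 1} f_k X^k$ over~$\Q_p$
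\emph{$\mu$-flat} if $v(f_k) + k\mu$ is positive for all $k \ge 1$ and tends to
infinity. These series form a group under multiplication.

\begin{Lemma} \label{LemFlat}
  Let $f$ be $\mu$-flat, $a \in \Q_p^\times$ and $n \in \Z$. Then
  $\xi \mapsto \xi f(a\xi^n)$ is injective and preserves valuations on
  $\{\xi \in \Q_p^\times : v(a\xi^n) \ge \mu\}$.
\end{Lemma}

\begin{Proof}
  The values of~$f$ are units. If $\xi \neq \xi'$ have the same valuation, then
  termwise comparison gives $v(f(a\xi^n) - f(a\xi'^n)) > v(\xi'/\xi - 1)$.
  So the images of $\xi$ and~$\xi'$ differ.
\end{Proof}

On a $p$-adic disc containing a torsion point, $\lambda_j$ is the formal integral
of~$\omega_j$ that vanishes at this point. Put $u = x^5/A$ and
$b_k = \binom{-1/2}{k}$. When $p = 2$, the substitution $x = (4A)^{1/5} X$,
$y = \sqrt{A}\,(2Y+1)$ gives the smooth model $Y^2 + Y = X^5$ over an extension
field, with $X^5 = u/4$. So for every~$p$, the condition $v(u) < v(4)$ defines a
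disc around~$\infty$, and $v(u) > v(4)$ defines two discs around
$(0, \pm\sqrt{A})$.

For $v(u) < v(4)$ we have
\begin{equation} \label{EqInf}
  \lambda_j = -\frac{y\,x^{j-4}}{3-2j}\,F_j(1/u)\,, \qquad
  \rho = 3x\,\frac{F_1(1/u)}{F_0(1/u)}\,,
\end{equation}
where
\[ F_j(w) = (1+w)^{-1/2} \sum_{k \ge 0} \frac{(3-2j)\,b_k w^k}{10k+3-2j}
          = \sum_{k \ge 0} (-2w)^k \prod_{i=1}^k \frac{5i-1-j}{10i+3-2j} \,. \]
The first expression comes from integrating with respect to~$x^{-1/2}$. The second
solves the recursion that $d\lambda_j = \omega_j$ imposes on the coefficients
of~$F_j$.

For $v(u) > v(4)$ we have, with the appropriate square root,
\begin{equation} \label{EqZero}
  \lambda_j = \frac{x^{j+1}\,G_j(u)}{2(j+1)\sqrt{A}}\,, \quad
  \rho = \frac{x}{2}\,\frac{G_1(u)}{G_0(u)}\,, \quad
  G_j(u) = \sum_{k \ge 0} \frac{(j+1)\,b_k u^k}{5k+j+1} \,.
\end{equation}

Near a point $(x_0, 0)$ put $z = 1 + u = y^2/A$. Then $x = x_0 (1-z)^{1/5}$ and
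$\omega_j = x^{j-4}\,dy/5$, which gives
\begin{equation} \label{EqW}
  \rho = x_0 \Bigl(1 - \frac{z}{15}\,\frac{H_1(z)}{H_0(z)}\Bigr)
\end{equation}
with
\[ H_0 = \sum_{k \ge 0} \tbinom{-4/5}{k} \frac{(-z)^k}{2k+1}\,, \qquad
   H_1 = 15 \sum_{k \ge 1} \Bigl(\tbinom{-3/5}{k} - \tbinom{-4/5}{k}\Bigr)
                           \frac{(-z)^{k-1}}{2k+1} \,. \]
For $p \ge 7$ both series are $1$-flat. For $p = 5$ they are $3$-flat, because the
binomial coefficients have valuation at least~$-5k/4$. We use~\eqref{EqW} only
for $v(z) \ge 1$ and $v(z) \ge 3$, respectively.

Parts (1) and~(2) of the next lemma are proved in~\cite{Stoll} under the
assumption $r_A = 1$.

\begin{Lemma} \label{LemOdd}
  Suppose that $C_A$ has a dependent pair.
  \begin{itemize}
    \item[(1)] If a prime $p \ge 7$ divides~$A$, then $(p, v_p(A))$ is one of
               $(7,4)$, $(11,1)$, $(13,1)$.
    \item[(2)] $v_3(A) \neq 9$.
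    \item[(3)] $A \neq -15^5$.
  \end{itemize}
\end{Lemma}

\begin{Proof}
  Let $p$ be odd and $\nu \ge 1$. From $y^2 = A(1+u)$ we see that a nontrivial
  point of~$C_A(\Q_p)$ is of one of three kinds.
  \begin{itemize}
    \item[(a)] $v(u) < 0$. Then $v(x)$ is even, so $v(x) \le 0$ and
               $v(1/u) \ge \nu$.
    \item[(b)] $v(u) > 0$. Then $\nu$ is even, and $v(u) \ge 2$ unless $\nu = 4$.
    \item[(c)] $v(u) = 0$. Then $\nu = 5$, and $v(z)$ is odd and positive.
  \end{itemize}
  We show that $\rho$ determines~$x$ in each of the cases to be excluded.

  (1) Suppose that $(p,\nu)$ is not in the list. Then $v(10k+3-2j) < k\nu$ for
  all $k \ge 1$, so the $F_j$ are $\nu$-flat. The $G_j$ are $1$-flat for
  $p \ge 11$ and $2$-flat for $p = 7$. By \eqref{EqInf}--\eqref{EqW}, the number
  $5v(\rho) - \nu$ is negative, positive or zero in cases (a), (b), (c),
  respectively. So $\rho$ determines the kind. In cases (a) and~(b) it
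  determines~$x$ by Lemma~\ref{LemFlat}. In case~(c) it determines~$x_0$, since
  $\rho/x_0 \equiv 1 \bmod p$, and then $z$ by Lemma~\ref{LemFlat}, hence also~$x$.

  (2) Only (a) occurs, and the $F_j$ are $9$-flat.

  (3) Take $p = 5$. In case~(a) the $F_j$ are $5$-flat and $v(\rho) \le 0$. In
  case~(c), $z = 1 - (x/15)^5$ is divisible by~$5$, hence by~$25$, so
  $v(z) \ge 3$. Here $x_0 = 15$ and $v(\rho) = 1$. We conclude as in~(1).
\end{Proof}

%==========================================================================

\section{Looking at the prime two}

\begin{Lemma} \label{LemTwo}
  Let $(P,Q)$ be a dependent pair. Then $A$ is a square in~$\Q_2$ and
  $v_2(A) \in \{0,2\}$. After possibly exchanging the points, $x(Q)$ is a
  $2$-adic unit and $Q = cP$ with $v_2(c) \ge 1$.
\end{Lemma}

\begin{Proof}
  We take $p = 2$, divide the points of infinite order in~$C_A(\Q_2)$ into four
  types, and show that $\rho$ determines~$x$ within each type.

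  (i) $v(u) \le 0$. The second expression for~$F_j$ shows that it is $0$-flat.
  So $\rho$ determines~$x$, and
  \[ v(\rho) = v(x)\,, \qquad v(\lambda_0) = v(y) - 4v(x) \,. \]

  In the remaining types $A$ has the square class of the unit $1+u$, so $\nu$ is
  even.

  (ii) $v(u) = 1$. Then $A = 16a$ and $x = 2\xi$ with units $a$ and~$\xi$. As power
  series in $2w = a\xi^{-5}$, the $F_j$ have integral coefficients tending to
  zero. Modulo~$2$, $F_0$ reduces to its constant term and $F_1$ to its first two
  terms. Therefore
  \[ \rho/6 = \xi + \xi^{-4} + 2g(\xi) \,, \]
  where $g$ is a Laurent series over~$\Z_2$ that converges on units. Every
  difference quotient of the right hand side on~$\Z_2^\times$ is odd. So $\rho$
  determines~$x$, and $v(\rho) \ge 2$.

  (iii) $v(u) = 2$. Then $\nu = 8$. There is $x_1 \in 4\Z_2^\times$ with
  $x_1^5 = 4A$, and $x = x_1(1+t)$ with $t \in 2\Z_2$. On the smooth model, $t$ is a
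  parameter on the residue disc, and $t = 0$ is a torsion point. Up to a constant
  factor, $\omega_0$ equals
  \[ \Bigl(1 + \tfrac45\bigl((1+t)^5 - 1\bigr)\Bigr)^{-1/2} dt
       = \Bigl(1 + 2\sum_{k \ge 1} g_k t^k\Bigr)\,dt \,, \qquad g_k \in \Z_2 \,. \]
  Hence
  \[ \frac{\rho}{x_1} - 1
       = \frac{t}{2} \cdot
         \frac{1 + \sum 4 g_k t^k/(k+2)}{1 + \sum 2 g_k t^k/(k+1)} \,. \]
  Both series are $1$-flat. So $\rho$ determines~$x$, and $v(\rho) \ge 2$.

  (iv) $v(u) \ge 3$. We have $v(b_k) = s(k) - 2k$, where $s(k)$ is the sum of the
  binary digits of~$k$. Moreover $k + s(k) + j > v(5k+j+1)$ for all $k \ge 1$; one
  checks $k \le 3$ directly, and for $k \ge 4$ it follows from $2^{k+1} > 5k+2$.
  So the $G_j$ are $3$-flat. Again $\rho$ determines~$x$, and
  \[ v(\rho) = v(x) - 1 \ge 0\,, \qquad v(\lambda_0) = v(x) - 1 - \nu/2 \,. \]

  The unit $1+u$ lies in different square classes in types (ii), (iii) and~(iv),
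  so at most one of them occurs for a given~$A$. We may therefore assume that $Q$
  has type~(i) and $P$ has not. Then $\nu$ is even, which forces $v(x(Q)) \le 0$.
  Now $\rho(P) = \rho(Q)$ shows that $P$ has type~(iv), that $v(x(P)) = 1$, and that
  $v(x(Q)) = 0$. Hence $A$ is a square in~$\Q_2$ and $5 - \nu \ge 3$. Finally,
  \[ v(c) = v(\lambda_0(Q)) - v(\lambda_0(P)) = v(y(Q)) + \nu/2 \ge 1 \,, \]
  since $y(Q)$ is integral, and is even when $\nu = 0$.
\end{Proof}

For the rest of this section we fix a dependent pair, ordered as in the lemma, and
write $Q = (x,y)$.

\subsection*{Halving the point}\strut\\
If $A$ were a fifth power, Lemmas \ref{LemOdd}\,(1) and~\ref{LemTwo} would give
$A \mid 15^5$ and $A \equiv 1 \bmod 8$. Then $A = 1$ or $A = -15^5$, and both have
been excluded. So $X^5 - A$ is irreducible; let $\theta$ be a root. The torsion
subgroup of~$J_A(\Q)$ has odd order, so $Q \in 2J_A(\Q)$ by Lemma~\ref{LemTwo}.
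The $2$-descent homomorphism
$J_A(\Q) \to \Q(\theta)^\times/\Q(\theta)^{\times 2}$ sends $Q$ to $x + \theta$
(see~\cite{Schaefer}). Thus
\[ x + \theta = \xi^2\,, \qquad \xi = c_0 + c_1\theta + \dots + c_4\theta^4\,,
   \qquad c_i \in \Q \,. \]
The coefficients of $\theta, \dots, \theta^4$ give
\begin{equation} \label{EqC}
  \begin{aligned}
    2c_0c_1 + A(2c_2c_4 + c_3^2) &= 1\,, &\qquad 2c_0c_2 + c_1^2 + 2Ac_3c_4 &= 0\,, \\
    2c_0c_3 + 2c_1c_2 + Ac_4^2 &= 0\,, & 2c_0c_4 + 2c_1c_3 + c_2^2 &= 0\,.
  \end{aligned}
\end{equation}

\begin{Lemma} \label{LemVal}
  We have $v_2(A) = 2$, and the $2$-adic valuations of $c_0, \dots, c_4$ are
  $0, 1, 0, -1, -1$.
\end{Lemma}

\begin{Proof}
  If $A$ is odd, we may take $\theta \in \Z_2^\times$. Then $h = x + \theta$ is an
  even square in~$\Z_2$, so $4 \mid h$. This makes the square
  \[ y^2/h = 5\theta^4 - 10\theta^3 h + 10\theta^2 h^2 - 5\theta h^3 + h^4 \]
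  congruent to $5$ modulo~$8$, which is impossible.

  So $A = 4a$ with $a \equiv 1 \bmod 8$, and $v_2(\theta) = 2/5$. The element $\xi$
  is a unit, and its nonzero terms have distinct valuations modulo~$\Z$. Hence
  $c_0$ is a unit, and $c_1$, $c_2$, $d_3 = 2c_3$, $d_4 = 2c_4$ are integral.
  Taken in order and modulo~$2$, the equations~\eqref{EqC} show that $d_3$ is odd,
  $c_1$ is even, $d_4$ is odd and $c_2$ is odd. The first of them reads
  $2c_0c_1 + 4ac_2d_4 + ad_3^2 = 1$. Modulo~$8$ it now gives $v_2(c_1) = 1$.
\end{Proof}

Put $\theta' = c_1\theta/c_0$ and $A' = \theta'^5 = A(c_1/c_0)^5$, and write
\[ \xi/c_0 = 1 + \theta' + e_2\theta'^2 + e_3\theta'^3 + e_4\theta'^4 \,. \]
The last three equations of~\eqref{EqC} become
\begin{equation} \label{EqE}
  A' = -\frac{1 + 2e_2}{2e_3e_4}\,, \qquad 2e_2 + 2e_3 + A'e_4^2 = 0\,, \qquad
  e_4 = -e_3 - \frac{e_2^2}{2} \,.
\end{equation}
Eliminating $A'$ and~$e_4$ gives $8e_3^2 + (12e_2+2)e_3 + 2e_2^3 + e_2^2 = 0$.
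So if we define $s$ and~$Y$ by
\begin{equation} \label{EqSY}
  e_2 = -\frac{s+1}{4}\,, \qquad e_3 = \frac{Y + 3s + 1}{16}\,,
\end{equation}
then $R = (s,Y)$ is a rational point on the elliptic curve
\[ E : Y^2 = s\,(s^2 + 10s + 5) \,. \]

\begin{Lemma} \label{LemCoset}
  The number $s^2 + 10s + 5$ is five times a square, and $R \in (0,0) + 2E(\Q)$.
\end{Lemma}

\begin{Proof}
  We use descent by $2$-isogeny \cite[X.4.9]{SilAEC}. The square class of
  $s^2 + 10s + 5$ defines a homomorphism $\delta : E(\Q) \to \{\pm 1, \pm 5\}$.
  By Lemma~\ref{LemVal}, $e_2 = c_0c_2/c_1^2$ has $2$-adic valuation~$-2$, so
  $s \in 2\Z_2$. Then $s^2 + 10s + 5 \equiv 5 \bmod 8$, and therefore
  $\delta(R) = 5 = \delta((0,0))$.

  The kernel of~$\delta$ is the image of $E'(\Q)$ under the dual isogeny, where
  $E' : Y^2 = s(s^2 - 20s + 80)$. A rational point on~$E'$ with $s \neq 0$ has
  $s > 0$. Also $v_2(s)$ is even, because otherwise the right hand side has odd
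  valuation. So $s$ has square class $1$ or~$5$, and $E'(\Q)$ is generated by
  $(0,0)$ and the image of~$E(\Q)$. It follows that $\ker\delta = 2E(\Q)$.
\end{Proof}

We now examine $R$ at three further primes.

\subsection*{The prime $13$}\strut\\
Suppose that $v_{13}(A) = 1$. Then $v_{13}(x) \le 0$ and $x$ is a square
in~$\Q_{13}$. In the field $\Q_{13}(\theta)$ we have
$\xi = \pm\sqrt{x}\,(1 + \theta/x)^{1/2}$, and the binomial series shows that
$e_2 \equiv -1/2 \bmod 13$. Then $s \equiv 1$ and $s^2 + 10s + 5 \equiv 16$. This
contradicts Lemma~\ref{LemCoset}, since $5$ is not a square modulo~$13$. By
Lemma~\ref{LemOdd}, we conclude that $13 \nmid A$.

\subsection*{The prime $11$}\strut\\
The group $E(\F_{11})$ has order~$16$, and
$2E(\F_{11}) = \{O, (3,0), (1, \pm 4)\}$. By Lemma~\ref{LemCoset}, $R$ reduces to
one of the four points below. The other rows are computed from \eqref{EqSY}
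and~\eqref{EqE}.
\[ \begin{array}{|c||c|c|c|c|} \hline
     (s,Y)         & (0,0)   & (5,2)   & (5,9)   & (9,0) \\\hline
     (e_2,e_3,e_4) & (8,9,3) & (4,8,6) & (4,5,9) & (3,10,2) \\
     A'            & 6       & 3       & 1       & 10 \\\hline
   \end{array}
\]
So $A'$ is an $11$-adic unit and $5 \mid v_{11}(A)$. By Lemma~\ref{LemOdd},
$11 \nmid A$. Then $A \equiv \pm A' \bmod 11$, and in particular
\begin{equation} \label{Eq11}
  A \not\equiv 4 \bmod 11 \,.
\end{equation}

\subsection*{The prime $5$}\strut\\
Since $v_5(s^2 + 10s + 5)$ is odd, we have $s \equiv Y \equiv 0 \bmod 5$. This gives
$e_2 \equiv e_3 \equiv e_4 \equiv A' \equiv 1 \bmod 5$. Suppose that
$A' \not\equiv 1 \bmod 25$. Then $\pi = \theta' - 1$ satisfies an Eisenstein
polynomial, so $v_5(\pi) = 1/5$. We have $\xi/c_0 \equiv \pi^4 \bmod 5$, so
$(\xi/c_0)^2$ has valuation~$8/5$. But this element lies in $\Q + \Q\pi$, where all
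valuations are $0$ or~$1/5$ modulo~$\Z$. Hence $A' \equiv 1 \bmod 25$, and $A$ is a
fifth power in~$\Q_5$.

\subsection*{Proof of Theorem~\ref{Thm1}}\strut\\
We have shown that the existence of a dependent pair implies
\[ A = \pm 2^2\, 3^a\, 5^b\, 7^d \qquad\text{with}\quad
   0 \le a \le 8\,, \quad b \in \{0,5\}\,, \quad d \in \{0,4\} \,. \]
In~$\Q_5$, the numbers $-1$, $7$ and~$3/2^7$ are fifth powers, and $2$ is not.
So $2 + 7a \equiv 0 \bmod 5$, that is, $a = 4$. As $A$ is a square in~$\Q_2$, the
sign is positive and $b = 0$. Finally, $18^2 \cdot 7^4 \equiv 4 \bmod 11$, so
$d = 0$ by~\eqref{Eq11}. Thus $A = 18^2$, and the theorem is proved.

%==========================================================================

\section{The method in higher rank}

From now on we work on $C = C_1 \subset J = J_1$ over $\Qbar \subset \C$. For
each~$A$ we fix a tenth root and identify $C_A$ with~$C$ through
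$(x,y) \mapsto (x/A^{1/5}, y/A^{1/2})$. Let $L$ be four times the theta divisor
on~$J$. It is symmetric and defines a projectively normal embedding. Write
$|P|^2 = \langle P, P \rangle$ for its canonical height.

The value $u = x^5/A \in \Q$ at a nontrivial rational point determines~$A$, since
$A \equiv u^4(1+u)^5$ modulo tenth powers. By Northcott's theorem, the heights of
nontrivial rational points on~$C_A$ therefore tend to infinity with~$|A|$.

We consider sequences of tuples $P = (P_1, \dots, P_m) \in C(\Qbar)^m$, and omit
the index of the sequence from the notation. A sequence is \emph{normalized} if it
comes with numbers $N_i \to \infty$ such that
\begin{itemize}
  \item for each $i, j$, either $N_i = N_j$ throughout, or $N_i/N_j$ tends to $0$
        or~$\infty$;
  \item $\langle P_i, P_j \rangle / N_i N_j$ tends to a limit~$G_{ij}$, and
        $G_{ii} > 0$.
\end{itemize}
The indices sharing the same~$N_i$ form a \emph{block}. Every sequence with
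$|P_i| \to \infty$ for all~$i$ has a subsequence that can be normalized. Let
$V \subset \R^m$ be the image of the matrix~$G$. For $c \in V^\perp$ we have
\begin{equation} \label{EqRel}
  \Bigl|\sum_i c_i P_i/N_i\Bigr| \longrightarrow 0 \,.
\end{equation}

We call an irreducible subvariety $X \subset C^m$ \emph{$V$-degenerate} if at every
smooth complex point it has a tangent vector $\xi = (\xi_i) \neq 0$ such that
\begin{equation} \label{EqDeg}
  \alpha = \bigl(\omega_0(\xi_i)\bigr)_i \in V_\C \quad\text{and}\quad
  \beta = \bigl(\omega_1(\xi_i)\bigr)_i \in V_\C \,.
\end{equation}
The following statement takes the place of Chabauty's method.

\begin{Proposition} \label{PropDeg}
  Every normalized sequence has a subsequence contained in a $V$-degenerate
  subvariety of~$C^m$.
\end{Proposition}

For a single block this is a bounded height statement in the spirit of
Habegger~\cite{Habegger}. For several blocks we need R\'emond's
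generalization~\cite{Remond} of Vojta's inequality. We use the following special
case of Dill's version \cite[Thm.~1.1]{Dill}.

\begin{Theorem}[R\'emond, Dill] \label{ThmRD}
  Let $X = X_1 \times \dots \times X_n$, where $n \ge 2$ and the $X_i$ are
  irreducible projective varieties of positive dimension over~$\Qbar$ with fixed
  projective embeddings. Fix positive integers $t_1, t_2, M, \delta, \vartheta$.
  Then there is a constant~$\kappa$ with the following property. Let
  $e = (e_1, \dots, e_n)$ be positive integers, let $\CN = \CO(e_1, \dots, e_n)$,
  let $\CM$ be a nef line bundle on~$X$, and let $z \in X(\Qbar)$. Assume:
  \begin{itemize}
    \item[(a)] $\CN^{t_1} \otimes \CM^{-1}$ is generated by a family~$S$ of $M$
      sections. It has an injection into~$\CN^{t_2}$, an isomorphism near~$z$, that
      turns these sections into polynomials of multidegree~$t_2 e$ whose
      coefficients have joint projective height at most $\delta \sum e_i$.
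    \item[(b)] $\CM^{\dim Y} \cdot Y \ge \vartheta^{-1} \prod e_i^{\dim Y_i}$ for
      every product $Y = \prod Y_i$ of irreducible subvarieties that contains~$z$.
    \item[(c)] $e_i \ge \kappa\, e_{i+1}$ for $i < n$, and $h(z_i) \ge \kappa$ for
      all~$i$.
  \end{itemize}
  Then $\sum e_i h(z_i) \le \kappa\, h_\CM(z)$, where
  $h_\CM(z) = t_1 \sum e_i h(z_i) - h(S(z))$.
\end{Theorem}

For $c \in \Z^m$ let $\phi_c : C^m \to J$ be the map $P \mapsto \sum c_i P_i$. The
class $\phi_c^* L$ is quadratic in~$c$, so it is defined for real~$c$ too. Fix a
basis of~$V^\perp$ and let $D = \sum_c \phi_c^* L$, summed over this basis. A height
for~$D$ is $h_D(P) = \sum_c |\sum_i c_i P_i|^2$. The class~$D$ is represented by the
semipositive form
\begin{equation} \label{EqForm}
  \xi \longmapsto \sum_c \Bigl\|\sum_i c_i \xi_i\Bigr\|^2 \,,
\end{equation}
where $\|\cdot\|$ is the norm on the Lie algebra of~$J$ given by~$L$. The kernel of
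this form is described by~\eqref{EqDeg}. So $D$ is nef, and $X$ is $V$-degenerate
exactly when $D^{\dim X} \cdot X = 0$.

\begin{Lemma} \label{LemNull}
  There are $\eta > 0$ and a finite union~$\Sigma$ of $V$-degenerate subvarieties
  such that $D^{\dim Y} \cdot Y \ge \eta$ for all irreducible
  $Y \not\subset \Sigma$, and $h_D(P) \ge \eta \sum |P_i|^2 - O(1)$ for all
  $P \notin \Sigma$.
\end{Lemma}

\begin{Proof}
  We prove this for the subvarieties and points of an irreducible
  $X \subset C^m$, by induction on $\dim X$. There is nothing to show if $X$ is a
  point or is degenerate. Otherwise $D|_X$ is nef and big. So it is the sum of an
  ample real class~$H$ and an effective real Cartier divisor~$F$
  \cite[\S\,2.2]{Laz}. If $Y \subset X$ is not contained in the support of~$F$, then
  $D^{\dim Y} \cdot Y \ge H^{\dim Y} \cdot Y$, and the right hand side has a positive
  lower bound independent of~$Y$. Off the support of~$F$ we also have
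  $h_D \ge h_H - O(1)$. Apply the induction hypothesis to the components of the
  support of~$F$.
\end{Proof}

\subsection*{Proof of Proposition~\ref{PropDeg}}\strut\\
We assume that the sequence avoids~$\Sigma$ and derive a contradiction. If there
is only one block, \eqref{EqRel} contradicts the height inequality of
Lemma~\ref{LemNull}.

Otherwise, write $C^m$ as the product of the varieties~$C^I$, where $I$ runs
through the blocks in order of increasing~$N_i$. Embed each~$C^I$ by means of~$L$
and the Segre map. Put $N = \max N_i^2$ and $a_i = \lceil N/N_i \rceil$, and give
the block of~$i$ the weight~$a_i^2$. Thus $\CN = \bigotimes L_i^{a_i^2}$, where
$L_i$ is the pull-back of~$L$ from the $i$th factor. Let $\Lambda$ be the list
consisting of the $m$ unit vectors and the vectors
$(\lfloor a_i c_i \rfloor)_i$, for $c$ in our basis of~$V^\perp$. The line bundle
$\CM = \bigotimes_{b \in \Lambda} \phi_b^* L$ is nef. We check the hypotheses of
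Theorem~\ref{ThmRD}, with parameters that are constant along the sequence.

For~(a), let $W_0, W_1, \dots$ be a basis of $H^0(J,L)$ with $W_0|_C \neq 0$.
Eventually $W_0(P_i) \neq 0$ for all~$i$. For $0 \le q \le 2^l$, the sections
$W_0^{4^l - q^2} [q]^* W_j$ are given by forms of degree~$4^l$ in~$W$ of joint
height~$O(4^l)$. This standard fact follows by induction on~$l$: write
$q = q' + q''$ with $q' - q'' \in \{0,1\}$, and use that the products
$W_j(z+z')W_k(z-z')$ are fixed biquadratic forms in $W(z)$ and~$W(z')$.

By the theorem of the cube,
\[ \bigotimes_{\varepsilon \in \{\pm 1\}^m} \phi_{\varepsilon b}^* L
     \cong \bigotimes_i L_i^{2^m b_i^2} \,, \]
where $\varepsilon b = (\varepsilon_i b_i)_i$. Since $b_i = O(a_i)$, there is a
constant~$t_1$ such that
\[ \CN^{t_1} \otimes \CM^{-1} \cong
     \bigotimes_{b \in \Lambda}\; \bigotimes_{\varepsilon \neq (1,\dots,1)}
        \phi_{\varepsilon b}^* L \;\otimes\; \bigotimes_i L_i^{n_i}
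     \qquad\text{with all $n_i \ge 0$.} \]
Let $S$ consist of all products of one section $\phi_{\varepsilon b}^* W_j$ for each
$(b, \varepsilon)$ and one power~$W_j^{n_i}$ for each~$i$. This is a generating
family of constant size. Multiply it by one section
$\prod_b \phi_b^* W_{j(b)}$ of~$\CM$ that does not vanish at~$P$. For each~$b$ we
then have a product over all~$\varepsilon$. By projective normality, it is one of
finitely many fixed forms in $W(|b_1| P_1), \dots, W(|b_m| P_m)$. We substitute the
forms for the maps~$[|b_i|]$ and multiply by suitable powers of the~$W_0(P_i)$. The
result is a family of polynomials of multidegree~$(t_2 a_i^2)$, with $t_2$
constant, and of joint height $O(\sum a_i^2)$. This proves~(a).

For~(b), note that $\CM$ is represented by the form
$\sum_{b \in \Lambda} \|\sum_i b_i \xi_i\|^2$. The unit vectors in~$\Lambda$ absorb
the rounding errors, so this form is at least a positive constant
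times~\eqref{EqForm} evaluated at~$(a_i \xi_i)$. The map
$\xi \mapsto (a_i \xi_i)$ preserves the tangent spaces of a product
$Y = \prod Y_I$, since $a_i$ has a constant value~$a_I$ on each block. Integrating
over~$Y$ gives
\[ \CM^{\dim Y} \cdot Y \gg (D^{\dim Y} \cdot Y) \prod_I a_I^{2 \dim Y_I} \,. \]
If $P \in Y$, then $Y \not\subset \Sigma$, so (b) follows from Lemma~\ref{LemNull}.

Condition~(c) holds far enough along the sequence. Now
$\sum a_i^2 h(P_i) \gg N^2$, whereas \eqref{EqRel} gives
\[ h_\CM(P) = \sum_{b \in \Lambda} |\phi_b(P)|^2 + O\Bigl(\sum_i a_i^2\Bigr)
            = o(N^2) \,. \]
This contradicts Theorem~\ref{ThmRD} and proves the proposition.

%==========================================================================

\section{Looking at four points}

Suppose that Theorem~\ref{Thm2} is false. Then we obtain a normalized sequence of
quadruples, each coming from rational points on one curve~$C_A$ and having distinct
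$x$-coordinates, such that $G$ has rank at most~$2$.

No principal $2 \times 2$ minor of~$G$ vanishes. Otherwise we apply
Proposition~\ref{PropDeg} to the corresponding pairs $(P_i, P_j)$. For them $V$ is
a line that is not a coordinate axis, and \eqref{EqDeg} forces $x_i = x_j$ on any
degenerate subvariety, a contradiction.

So $V \subset \R^4$ is a plane all of whose Pl\"ucker coordinates~$\pi_{ij}$ are
nonzero. In other words, any two coordinates determine a vector of~$V_\C$. By
Proposition~\ref{PropDeg} we may assume that the sequence lies on a $V$-degenerate
subvariety $X \subset C^4$. The functions $x_1, \dots, x_4$ are nonconstant and
distinct on~$X$.

At a general point of~$X$, the vector~$\alpha$ in~\eqref{EqDeg} has at least three
nonzero entries, and $\beta_i = x_i \alpha_i$. Hence $\alpha$ and~$\beta$ form a
basis of~$V_\C$, and
\begin{equation} \label{EqPl}
  \alpha_i \alpha_j (x_j - x_i)/\pi_{ij}
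  \quad\text{is nonzero and independent of $i \neq j$.}
\end{equation}
It follows that the cross ratio of $x_1, \dots, x_4$ has the constant value
$\pi_{13}\pi_{24}/\pi_{14}\pi_{23}$ on~$X$. In particular, $\dim X \le 3$. We will
exclude the three possible dimensions, after some remarks on curves.

\subsection*{Curves mapping to $C$}\strut\\
Let $Z$ be a smooth projective curve, with canonical class of degree~$K$. Let
$f_i : Z \to C$ be nonconstant maps with $f_i \neq \pm f_j$ for $i \neq j$. Write
$d_i$ for their degrees and $R_i$ for their ramification divisors, so that
$\deg R_i = K - 2d_i$. Let $4\gamma_{ij} \in \Z$ be the trace of $f_{i*} f_j^*$
on~$H^1(C,\Q)$. Then $\gamma_{ii} = d_i$, and for real~$c$ we have
\[ \sum_{i,j} \gamma_{ij} c_i c_j
     = \frac12 \sum_\omega \Bigl\|\sum_i c_i f_i^*\omega\Bigr\|_{L^2}^2 \,, \]
where $\omega$ runs through an orthonormal basis of the regular differentials
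on~$C$. Let $\Delta_{ij}^\pm$ be the pull-back under $(f_i,f_j)$ of the graph
of~$\pm 1$. The Lefschetz formula gives
\begin{equation} \label{EqMum}
  0 \le \deg \Delta_{ij}^\pm = d_i + d_j \mp 4\gamma_{ij} \,,
\end{equation}
which is the geometric form of Mumford's inequality~\cite{Mumford}.

Now suppose that $f = (f_1, \dots, f_4)$ is \emph{tangent to~$V$}, meaning that the
images of all tangent vectors satisfy~\eqref{EqDeg}. Since $\alpha$ and~$\beta$
span~$V_\C$ at a general point, the matrix $(\gamma_{ij})$ has kernel~$V^\perp$. So
it has rank~$2$, and \emph{$V$ is defined over~$\Q$}. The quadratic differential
\[ \Phi = (f_i^*\omega_0\, f_j^*\omega_1 - f_j^*\omega_0\, f_i^*\omega_1)/\pi_{ij} \]
does not depend on the pair $i \neq j$. Its divisor, of degree~$2K$, is
\begin{equation} \label{EqPhi}
  \dv \Phi = R_i + R_j + \Delta_{ij}^+ + \Delta_{ij}^- \,.
\end{equation}

\subsection*{The case $\dim X = 3$}\strut\\
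Here $X$ dominates a hypersurface of constant cross ratio in~$(\BP^1)^4$. This
hypersurface is birational to~$\operatorname{PGL}_2$, on which the zero divisors of
the functions $x_i^5 + 1$ are reduced and have no common components. So
$y_1, \dots, y_4$ are linearly independent over its function field. On the other
hand, $dx_i(\xi) = 2y_i\alpha_i$, and the ratios $\alpha_i/\alpha_j$ lie in this
field by~\eqref{EqPl}. Differentiating the cross ratio along~$\xi$ therefore gives
a nontrivial linear relation among the~$y_i$, a contradiction.

\subsection*{The case $\dim X = 2$}\strut\\
Each projection $X \to C^2$ to two factors is surjective. Indeed, if the image in
the first two factors, say, were a curve, then $\alpha_1/\alpha_2$ would be a
function on this curve. So would $x_3 = \beta_3/\alpha_3$ and
$x_4 = \beta_4/\alpha_4$, and $X$ would be a curve.

The image of~$X$ in the first three factors lies in no translate of a proper abelian
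subvariety of~$J^3$. To see this, recall that $J$ is simple, as it has complex
multiplication by~$\Q(\zeta_5)$, a field without imaginary quadratic subfield. If
the claim failed, some sum $\psi_1 P_1 + \psi_2 P_2 + \psi_3 P_3$ would be constant
on~$X$, with endomorphisms~$\psi_i$ that are not all zero. At least two of them, say
$\psi_1$ and~$\psi_2$, must then be isogenies. But $\psi_1 C + \psi_2 C = J$ does
not lie in a translate of~$-\psi_3 C$.

Consider the regular $1$-forms $\sum_i c_i \operatorname{pr}_i^* \omega_j$, for
$c \in V^\perp$ and $j = 0,1$, on a resolution~$\tilde{X}$ of~$X$. They all vanish
on~$\xi$, so their wedge products are zero. By the previous paragraph, the two forms
belonging to a nonzero~$c$ with $c_4 = 0$ are linearly independent. By the theorem
of Castelnuovo and de~Franchis, they are pulled back under a fibration
of~$\tilde{X}$ over a curve. A general fibre~$Z$, with its four projections~$f_i$,
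is then tangent to~$V$.

Any two of the $f_i^*\omega$ determine the others linearly. So the divisor
$B = \min(R_i, R_j)$ does not depend on the pair $i \neq j$, and at each point at
least three of the~$R_i$ agree with~$B$. By~\eqref{EqPhi} we get
$\sum R_i \le \dv\Phi + 2B$, that is,
\[ K - \deg B \le d_1 + d_2 + d_3 + d_4 \,. \]
On the other hand, restrict the Jacobian determinant of the projection
$\tilde{X} \to C^2$ with indices $i,j$ to~$Z$. As $Z$ is a general fibre, this is a
nonzero section of a line bundle of degree $K - 2d_i - 2d_j$. It vanishes on~$B$,
because the derivative along~$Z$ does. Therefore
\[ 2(d_i + d_j) \le K - \deg B \qquad\text{for all $i \neq j$.} \]
The two inequalities force all $d_i$ to have the same value~$d$. Then
$|\gamma_{ij}| \le d/2$ for $i \neq j$ by~\eqref{EqMum}, so
$\sum_{i,j} \gamma_{ij}^2 \le 7d^2$. But for a real symmetric matrix of rank~$2$ and
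trace~$4d$ this sum is at least~$8d^2$. This is a contradiction.

\subsection*{A local obstruction}\strut\\
For the last case we need a lemma about the three fixed points
$\infty$ and $(0, \pm 1)$ of~$\mu_5$ on~$C$.

\begin{Lemma} \label{LemLocal}
  Let $V \subset \R^4$ be a plane defined over~$\Q$ with nonzero Pl\"ucker
  coordinates. There is no holomorphic germ $f : (\C,0) \to C^4$ tangent to~$V$
  such that the $f_i$ are nonconstant, $f_i \neq \pm f_j$ for $i \neq j$, and
  $f_i(0) \in \{\infty, (0, \pm 1)\}$ for all~$i$.
\end{Lemma}

\begin{Proof}
  Replacing $f_i$ by~$-f_i$ only changes the sign of a coordinate in~$V$. So we may
  assume that each $f_i(0)$ is $\infty$ or $T = (0,1)$. Near either point, let
  $\ell_0$ and~$\ell_1$ be the primitives of $2\omega_0$ and~$4\omega_1$ that vanish
  there. Near~$T$ we have
  \[ \ell_0 = x - \tfrac{1}{12}x^6 + \tfrac{3}{88}x^{11} + \dots\,, \qquad
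     \ell_1 = x^2 - \tfrac17 x^7 + \tfrac{1}{16}x^{12} + \dots\,. \]
  Near~$\infty$, with $w = x^{-1/2}$, we have
  $\ell_0 = -\frac23 w^3 + \frac{1}{13} w^{13} + \dots$ and
  $\ell_1 = -4w + \frac{2}{11} w^{11} + \dots$. Eliminating the parameters, we find
  \begin{align}
    \ell_1 &= \ell_0^2 + \tfrac{1}{42}\ell_0^7 + \tfrac{1}{792}\ell_0^{12}
              + O(\ell_0^{17}) && \text{near $T$,} \label{EqT} \\
    96\,\ell_0 &= \ell_1^3 + \tfrac{3}{143 \cdot 4^{10}}\,\ell_1^{13}
              + O(\ell_1^{23}) && \text{near $\infty$.} \label{EqI}
  \end{align}
  The two vectors of power series $(\ell_0 \circ f_i)_i$ and $(\ell_1 \circ f_i)_i$
  have all their coefficients in~$V_\C$.

  Choose one of these two vectors with the smallest order of vanishing, and call
  it~$t$. Its leading coefficient $a \in V_\C$ has at least three nonzero entries,
  say $a_1, a_2, a_3$. There are two possibilities.
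  \begin{itemize}
    \item $t = (\ell_0 \circ f_i)$. Then $f_i(0) = T$ for $i \le 3$. Put $k = 2$ and
          $t' = (\ell_1 \circ f_i)$.
    \item $t = (\ell_1 \circ f_i)$. Then $f_i(0) = \infty$ for $i \le 3$. Put $k = 3$
          and $t' = (96\,\ell_0 \circ f_i)$.
  \end{itemize}
  In both cases $t_i' = \varphi(t_i)$ whenever $f_i(0) = f_1(0)$, where
  \[ \varphi(z) = z^k + c\,z^{6k-5} + c' z^{11k-10} + \dots\,, \qquad c \neq 0\,, \]
  is the series in \eqref{EqT} or~\eqref{EqI}. The leading coefficient of~$t'$ has the
  form $a' = (a_1^k, a_2^k, a_3^k, a_4') \in V_\C$. Put $b_i = a_i^{k-1}$. We write
  $h_n$ for the complete symmetric polynomial of degree~$n$. Recall that the divided
  difference of~$z^n$ at $l+1$ points is~$h_{n-l}$.

  Suppose first that $a$ and~$a'$ are proportional. Then $a_1 = a_2 = a_3$, after
  changing signs if $k = 3$. So the coefficients of the linear relation among the
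  first three coordinates of~$V$ sum to zero, and the three points
  $(t_i, \varphi(t_i))$ are collinear. The $t_i$ are distinct, so the divided
  difference $h_{k-2}(t_1,t_2,t_3) + \dots$ of~$\varphi$ vanishes. But its leading
  coefficient is $1$ or~$3a_1$, a contradiction.

  So $a$ and~$a'$ form a basis of~$V_\C$, and $b_1, b_2, b_3$ are distinct because
  the Pl\"ucker coordinates are nonzero. Write $t = \sigma a + \tau a'$ with power
  series satisfying $\ord\tau > \ord\sigma > 0$. For each~$i$ with
  $f_i(0) = f_1(0)$ we have $t_i' = a_i \psi(b_i)$, where
  \[ \psi(b) = b(\sigma + \tau b)^k + c\,b^6 (\sigma + \tau b)^{6k-5}
               + c' b^{11} (\sigma + \tau b)^{11k-10} + \dots\,. \]
  Since $t'$ is a combination of $a$ and~$a'$, the function $\psi$ agrees at
  these~$b_i$ with a polynomial of degree at most one. Its divided difference at
  $b_1, b_2, b_3$ therefore vanishes, which gives
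  \begin{equation} \label{EqTau}
    \tau = -\frac{c}{k}\,\sigma^{5k-4}\,\bigl(h_4(b_1,b_2,b_3) + o(1)\bigr) \,.
  \end{equation}

  \emph{Case 1: $f_4(0) \neq f_1(0)$.} Then $a_4 = 0$, so $a_4' \neq 0$,
  $t_4 = a_4'\tau$ and $t_4' \sim a_4' \sigma^k$. If $k = 3$, then \eqref{EqT} gives
  $\ord\tau = 6 \ord\sigma$, contrary to~\eqref{EqTau}. If $k = 2$, then \eqref{EqI}
  and~\eqref{EqTau} give
  \[ (a_4')^2/96 = -h_4(a_1,a_2,a_3)/84 \,. \]
  This relation is invariant under $(a,a') \mapsto (\kappa a, \kappa^2 a')$. The
  vectors in~$V_\C$ with last coordinate zero form a line defined over~$\R$, so we
  may assume that $a$ is real. Then $a_4'$ is real as well. But $h_4$ is
  nonnegative on real arguments, being a divided difference of order two of the
  convex function~$z^6$. This is a contradiction.

  \emph{Case 2: $f_4(0) = f_1(0)$.} Now $a' = a^k$, with powers taken
  coordinatewise, and $b_1, \dots, b_4$ are distinct and nonzero. From now on
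  $h_n = h_n(b_1, \dots, b_4)$. The divided difference of~$\psi$ at all four points
  vanishes. By~\eqref{EqTau} it equals $c\,\sigma^{6k-5}(h_3 + o(1))$, so $h_3 = 0$.

  Let $k = 3$. Then $a$ is not a multiple of a real vector, since $h_3 > 0$ on
  positive arguments. So $\bar{a}_i = \kappa\, a_i (b_i - e)$ for some
  $\kappa \neq 0$ and~$e$. As $\bar{a}^3 \in V_\C$, the $b_i$ are the four roots of a
  polynomial $b(b-e)^3 - e'b - e''$. Hence $\sum b_i = 3e$ and $\sum b_i^2 = 3e^2$.
  This leads to the contradiction
  \[ \sum |a_i|^2 = \kappa \sum b_i (b_i - e) = 0 \,. \]
  (This step is an instance of the bound for zeros of harmonic polynomials
  in~\cite{KS}.)

  Let $k = 2$. The vanishing of the divided difference now reads
  \[ \tau^2 + 7c\,h_4\,\sigma^6\tau + c' h_8\,\sigma^{12} = o(\sigma^{12}) \,. \]
  We have $h_4(b_1,b_2,b_3) = h_4 - b_4 h_3 = h_4$, so \eqref{EqTau} gives
  $c' h_8 = \frac{13}{4} c^2 h_4^2$. With $c = 1/42$ and $c' = 1/792$, this is
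  \begin{equation} \label{Eq143}
    98\,h_8 = 143\,h_4^2 \,.
  \end{equation}
  The vectors $a, a^2, a^3, a^4$ are linearly independent, so the only vectors
  of~$V_\C$ whose squares lie in~$V_\C$ are the multiples of~$a$. The line $\C a$ is
  thus stable under all automorphisms of~$\C$, hence defined over~$\Q$. So in the
  homogeneous relation~\eqref{Eq143} we may take the $b_i = a_i$ to be integers
  without a common factor. If $l$ of them are odd, then
  $h_4 \equiv \binom{l+3}{4} \bmod 2$. For $l = 1,2,3,4$ this is $1, 5, 15, 35$. So
  $h_4$ is odd, contrary to~\eqref{Eq143}.
\end{Proof}

\subsection*{The case $\dim X = 1$}\strut\\
Here we use that our points are rational on a twist of~$C$. The group~$\mu_{10}$
acts on~$C$ by $(x,y) \mapsto (\zeta^2 x, \zeta^5 y)$, and diagonally on~$C^4$. The
terms of our sequence map to $\Q$-rational points of $C^4/\mu_{10}$. By Faltings'
theorem, the image of~$X$ in this quotient has geometric genus at most~$1$.

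Let $Z$ be the normalization of~$X$ and $H \subset \mu_{10}$ the stabilizer of~$X$.
Then $Z/H$ has genus at most~$1$, and the Riemann--Hurwitz formula gives
\[ 0 < K \le \sum_{z \in Z} (\#H_z - 1) \,. \]
The map $f : Z \to C^4$ is tangent to~$V$, so $V$ is defined over~$\Q$. By
Lemma~\ref{LemLocal}, no stabilizer~$H_z$ contains~$\mu_5$. Hence at least $K$
points~$z$ have stabilizer~$\mu_2$. At such a point all $f_i(z)$ are Weierstrass
points.

The constant cross ratio of the~$x_i$ is rational. Four distinct branch points
of~$C$ never have a rational cross ratio: it is not real if $\infty$ is among them,
and otherwise it generates~$\Q(\sqrt5)$. So $f_i(z) = f_j(z)$ for some $i \neq j$.
Then $z$ lies on both $\Delta_{ij}^+$ and~$\Delta_{ij}^-$, and $\Phi$ vanishes at
least doubly at~$z$.

Since $\Phi$ has only $2K$ zeros, these are all of them, and each is exactly double.
For any pair $i \neq j$, the divisors $\Delta_{ij}^\pm$ are therefore supported on
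these points by~\eqref{EqPhi}. As $f_j(z) = -f_j(z)$ there, they have the same
support, and so both are reduced and they are equal. Now \eqref{EqMum} gives
$\gamma_{ij} = 0$ for all $i \neq j$. So the matrix $(\gamma_{ij})$ has rank~$4$
instead of~$2$.

All three cases are impossible, and Theorem~\ref{Thm2} is proved.

%==========================================================================

\section{Arbitrary rank} \label{SecHigher}

Our first result here says that the bound $2r-1$ holds for points in general
position. Recall that $u = x^5/A$.

\begin{Proposition}
  For each $r \ge 1$ there is a nonzero polynomial~$\Psi_r$ in $2r$ variables,
  independent of~$A$, such that $\Psi_r(u(P_1), \dots, u(P_{2r})) = 0$ whenever
  $P_1, \dots, P_{2r} \in C_A(\Q)$ are nontrivial and generate a group of rank at
  most~$r$.
\end{Proposition}

\begin{Proof}
  Otherwise there is a sequence of such tuples with only finitely many terms on each
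  proper subvariety of~$C^{2r}$ over~$\Qbar$. By Northcott's theorem all
  $|P_i| \to \infty$, so we may assume that it is normalized. Then $G$ is the Gram
  matrix of $2r$ nonzero vectors in~$\R^r$.

  Let $I$ be a minimal nonempty set of indices with $\#I \ge 2\rk I$, where $\rk I$
  is the rank of the corresponding vectors. Then $\#I = 2\rk I$, and
  $\#I' \le 2\rk I'$ for all $I' \subset I$. By the Rado--Horn theorem~\cite{Horn},
  the latter condition means that $I$ is a union of two independent sets
  $I_0$ and~$I_1$. They are disjoint bases of the span.

  Apply Proposition~\ref{PropDeg} to the tuples $(P_i)_{i \in I}$. By the choice of
  the sequence, $C^I$ itself must be degenerate. Consider the point with entries
  $(0,1)$ on~$I_0$ and $\infty$ on~$I_1$. There $\beta$ vanishes on~$I_0$ and
  $\alpha$ on~$I_1$. So \eqref{EqDeg} forces $\alpha = \beta = 0$ and $\xi = 0$, a
  contradiction.
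\end{Proof}

The second gives a bound for~$n_A$, with an exceptional set that does not depend
on the rank.

\begin{Proposition}
  For all but finitely many~$A$, any two nontrivial points $P \neq \pm Q$
  of~$C_A(\Q)$ satisfy $\langle P, Q \rangle^2 \le 0.542\,|P|^2 |Q|^2$. For
  these~$A$, $n_A$ is at most the largest number of lines through the origin
  of~$\R^{r_A}$ with mutual angles at least~$42.5^\circ$. In particular,
  $n_A \le 14$ if $r_A = 3$.
\end{Proposition}

\begin{Proof}
  Take a normalized sequence of counterexamples with $\langle P, Q \rangle > 0$.
  Vojta's inequality, in the form given in~\cite{YYZ}, bounds the cosine of the
  angle by $\sqrt{1.01/2}$ once $|P|$ and $|Q|/|P|$ exceed constants depending only
  on~$C$. So there is only one block. Consider the real divisor class on~$C^2$ with
  height
  \[ |P|^2/G_{11} + |Q|^2/G_{22} - 2.8\,\langle P, Q \rangle/\sqrt{G_{11}G_{22}} \,. \]
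  It has positive degree on the fibres, and its self-intersection is a positive
  multiple of $2 - 1.4^2$. So it is big. Since the height tends to~$-\infty$ along
  our sequence, a subsequence lies on an irreducible curve $X \subset C^2$.

  We use the notation of the previous section for the normalization of~$X$, with
  $d_1 \le d_2$. Heights on a curve are asymptotically proportional to degrees, so
  $\gamma_{12}^2 \ge 0.542\,d_1 d_2$. With~\eqref{EqMum} this gives
  $(d_1 + d_2)^2 > 8 d_1 d_2$, hence $d_2 > 5.8\,d_1$. As $d_1 = 1$ would imply
  $d_2 = 1$, we have $d_2 \ge 12$. The Hodge index theorem, adjunction and the
  Riemann--Hurwitz formula give
  \[ 2d_1d_2 - 4\gamma_{12}^2 \ge X^2 \ge K - 2d_1 - 2d_2 \ge -2d_1 \,. \]
  Therefore $\gamma_{12}^2/d_1d_2 \le \frac12 + \frac{1}{24} < 0.542$, a
  contradiction.

  For the last statement, note that at most $29$ disjoint caps of
  radius~$21.25^\circ$ fit on the $2$-sphere, by comparison of areas.
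\end{Proof}

%==========================================================================

\end{document}
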